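\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\U}{\mathcal U}
\newcommand{\Ss}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\poly}{\operatorname{poly}}

\title{Dynamic Set Cover: Beyond the Greedy and Primal-Dual Ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Work on dynamic set cover has aimed at the approximation ratio $\min(f,\ln n)$, where $n$ bounds the number of elements and $f$ bounds their frequency. Static algorithms can do better. Saket and Sviridenko [APPROX'12] showed that rounding an optimal LP solution gives the ratio
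\[
\alpha(f,n)=f-(f-1)\,n^{-1/(f-1)},
\]
which is about $(1-1/e)\min(f,\ln n)$ when $f=\ln n$.

We give a deterministic fully dynamic algorithm with {\bf approximation ratio $(1+\epsilon)\alpha(f,n)$ and worst-case update time $O(f\log n/\epsilon^5)$}, for arbitrary costs. For fixed $\epsilon$, this is the update time in which Solomon, Uzrad and Zhang [FOCS'24] obtain the ratios $(1+\epsilon)f$ and $(1+\epsilon)\ln n$. For unit costs and sets of size at most $\Delta$, the ratio becomes $(1+\epsilon)\alpha(f,\Delta)$. Under the Unique Games Conjecture this is optimal for all large $f$ and $\Delta$, even with polynomial update time.

The algorithm does not maintain a near-optimal LP solution. It builds a constant number of covers at once, and couples them by giving every set one savings account that all the covers share.
\end{abstract}

\section{Introduction}

An instance of \emph{minimum set cover} consists of a universe $\U$ and a family $\Ss$ of subsets of $\U$, where $s\in\Ss$ has cost $c_s>0$. We seek a subfamily of least total cost whose union is $\U$. In the dynamic problem the sets and their costs are fixed, and the universe, initially empty, changes over time.

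\smallskip\noindent\emph{Updates:} An update inserts an element, together with the list of sets that contain it, or deletes an element. A reinserted element is treated as a new one.

\smallskip\noindent\emph{Parameters:} At all times there are at most $n$ elements, every element lies in at least one and at most $f$ sets, and every set has at most $\Delta$ elements. The bounds $n,f,\Delta\ge2$ are known in advance. All costs lie in $[1/C,1]$. We write $\LP$ for the current minimum cost of a fractional cover, which is a lower bound on the optimum.

\smallskip
For $N\ge 2$, define
\[
\alpha(f,N)=f-(f-1)N^{-1/(f-1)}=1+(f-1)\bigl(1-e^{-(\ln N)/(f-1)}\bigr).
\]
The first form shows that $\alpha(f,N)<f$, and the second that $\alpha(f,N)<1+\ln N$. Our main result is the following.

\begin{theorem}\label{th:main}
For every $\epsilon\in(0,1)$ there is a deterministic dynamic algorithm with worst-case update time $O(f\log n/\epsilon^5)$ that maintains a set cover of cost at most
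\[
(1+\epsilon)\cdot\alpha\bigl(f,\min\{n,C\Delta\}\bigr)\cdot\LP .
\]
\end{theorem}

\noindent{\bf Remark:} After each update the algorithm can return, in constant time, a number between the cost of its cover and the bound above. It can list the cover in time linear in its size. This is the output model of the worst-case algorithm in \cite{BHNW}. As there, we do not bound the number of sets that change in one update. We work on a RAM with unit-cost real arithmetic, logarithms and floors.

\smallskip\noindent{\bf Perspective:}
The greedy algorithm has ratio $1+\ln n$ \cite{Chv}, and the primal-dual algorithm has ratio $f$ \cite{BE}. Each is essentially optimal as a function of its own parameter \cite{DS,KR}. The dynamic literature has accordingly followed two tracks, one for each algorithm; see Table~\ref{tab}. Bhattacharya, Henzinger, Nanongkai and Wu \cite{BHNW} gave the first nontrivial worst-case update time, with ratio $(1+\epsilon)f$. Solomon, Uzrad and Zhang \cite{SUZ} reduced that time to $O(f\log n/\epsilon^2)$ and obtained the same bound for ratio $(1+\epsilon)\ln n$. More recent work controls the number of changes to the cover \cite{BCP,SU26,PS}.

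\begin{table}[t]
\centering\small
\begin{tabular}{|c|c|c|c|}
\hline
{\bf Reference}&{\bf Approximation}&{\bf Update time}&{\bf Worst case?}\\\hline
\cite{GKKP}&$O(\log n)$&$O(f\log n)$&no\\\hline
\cite{SU23}&$(1+\epsilon)\ln n$&$O(f\log n/\epsilon^5)$&no\\\hline
\cite{BHN}&$(1+\epsilon)f$&$O(f\log(Cn)/\epsilon^2)$&no\\\hline
\cite{BHNW}&$(1+\epsilon)f$&$O(f^2/\epsilon^3+f\log C/\epsilon^2)$&no\\\hline
\cite{AS}&$f$&$O(f^2)$&no\\\hline
\cite{BSZ}&$(1+\epsilon)f$&$O_{\epsilon,C}(f\log^* f)$&no\\\hline
\cite{BHNW}&$(1+\epsilon)f$&$O(f\log^2(Cn)/\epsilon^3)$&yes\\\hline
\cite{SUZ}&$(1+\epsilon)\min(f,\ln n)$&$O(f\log n/\epsilon^2)$&yes\\\hline
Theorem~\ref{th:main}&$(1+\epsilon)\alpha(f,n)$&$O(f\log n/\epsilon^5)$&yes\\\hline
\end{tabular}
\caption{Dynamic set cover. The bounds quoted from \cite{AS,BSZ} are randomized, and \cite{AS} needs unit costs and an oblivious adversary.}\label{tab}
\end{table}

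The two tracks meet at $f=\Theta(\log n)$, and there neither ratio is optimal. Saket and Sviridenko \cite{SS} obtained the ratio $\alpha(f,\Delta)$ in the static setting, and gave an essentially matching integrality gap for $f=\Theta(\log\Delta)$. For $f=\frac12\ln n$, $f=\ln n$ and $f=2\ln n$, the quotient $\alpha(f,n)/\min(f,\ln n)$ tends to about $0.86$, $0.63$ and $0.79$, respectively.

Their algorithm starts from an optimal LP solution. This is a serious obstacle in the dynamic setting. Already for $f=2$, maintaining a near-optimal LP solution includes near-optimal fractional vertex cover, for which no polylogarithmic update time is known.

\smallskip\noindent{\bf (Question) Can a fast dynamic algorithm beat $\min(f,\ln n)$ and match the static ratio for every frequency?}

\smallskip
Theorem~\ref{th:main} answers yes, with a single algorithm. It improves the previous ratios by a constant factor whenever $f=\Theta(\log n)$, and it recovers $(1+\epsilon)f$ and $(1+\epsilon)(1+\ln n)$ at the two extremes. Section~\ref{sec:hard} shows that for unit costs no further constant factor can be gained. Two things remain open: an update time independent of $n$ for this ratio, and the ratio $\alpha(f,\Delta)$ for arbitrary costs.

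\subsection{Techniques}

The two classical algorithms pay for a set in different ways. In the greedy algorithm an element pays once, to the set that covers it. In the primal-dual algorithm it pays all of its sets for as long as it is uncovered. We use both kinds of payment. A parameter $a$ grows from $n^{-1/(f-1)}$ to $1$ during the run. At each moment, a fraction $a$ of an element's spending raises its greedy price, and a fraction $1-a$ goes into the \emph{savings} of its sets.

Mixing the payments is not enough to beat both ratios. The gain in \cite{SS} comes from the fact that each set of the LP solution becomes increasingly likely to have been bought, after which no uncovered element can charge it. To obtain this effect deterministically, we build $R=\poly(1/\epsilon)$ covers at once. A set may be bought in one cover at a time, and each purchase may use only a small fraction of its savings. Thus the savings give the set a slowly varying discount $u$. If $u$ is large, the set is cheap, so few of its elements can remain uncovered. If $u$ is small, its deposits are enough to buy it in many covers. The inequality
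\[
\frac{a^2}{1-u}+\frac{(1-a)^2}{u}\ge1
\]
combines the two cases and bounds the total charge on every set.

This bound holds even if elements are inserted and deleted between the rounds of the algorithm. Hence different rounds may run on different snapshots of the input. Rounds with many uncovered elements use old snapshots and run slowly in the background, while rounds with few use recent ones.

Discounting costs inside a greedy algorithm goes back to Clarkson \cite{Cla}. Keeping an explicit distribution over solutions is a known way to derandomize; see, for example, \cite{BF}. Our schedulers follow the background rebuilding of \cite{OvL,BHNW,SUZ}, and we skip idle rounds with target levels as in \cite{BHN,BHNW}. The new ingredient is the shared savings rule and its analysis (Lemma~\ref{lm:dual}).

\section{Preliminaries: A Static Algorithm with Savings}\label{sec:static}

\noindent{\bf Notations:}
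Fix $\delta\in(0,1/10]$, a number $N\ge2$, and a number $P$ such that every element lies in some set of cost at most $P$. They are chosen in Section~\ref{sec:param}. Let
\[
\rho=N^{-1/(f-1)},\qquad L=\lceil\log_{1+\delta}N\rceil,\qquad R=\lceil\delta^{-2}\ln(1/\delta)\rceil .
\]
For $0\le i\le L$, put
\[
a_i=\rho^{1-i/L},\qquad g_i=Pa_i^f,\qquad V_i=f(1-a_i),
\]
and for $1\le i\le L$, put
\[
d_i=Pf(a_i-a_{i-1})a_i^{f-2},\qquad b_i=(1-a_i)d_i/f .
\]
We call $g_i$ the \emph{price}, $b_i$ the \emph{deposit} and $d_i$ the \emph{dual weight} of round $i$. Note that $g_L=P$, $V_L=0$ and $\rho+V_0=\alpha(f,N)$.

\begin{claim}\label{cl:param}
The following hold for all indices in range.
\begin{enumerate}
\item[(a)] $g_i+f\sum_{j\le i}b_j\le g_0+\sum_{j\le i}d_j$.
\item[(b)] $d_i\le d_{i+1}\le(1+\delta)d_i$.
\item[(c)] $g_0+d_1\le(\rho+3\delta)P/N$.
\item[(d)] $a_i^2d_i=g_i(V_{i-1}-V_i)$ and $(1-a_i)^2d_i=b_iV_i$.
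\end{enumerate}
\end{claim}
\begin{proof}
Let $q=a_i/a_{i-1}$, so that $q^{f-1}=N^{1/L}\le1+\delta$. Convexity of $a\mapsto a^f$ gives
\begin{equation}\label{eq:g}
a_id_i/(1+\delta)\le g_i-g_{i-1}\le a_id_i .
\end{equation}
Adding $fb_i=(1-a_i)d_i$ to the upper bound and summing proves (a). Part (b) holds because $d_{i+1}/d_i=q^{f-1}$. For (c), we have $g_0=\rho P/N$ and $d_1=f(1-1/q)q^{f-1}P/N$, where $f(1-1/q)\le2(f-1)\ln q\le2\delta$. Part (d) follows by substitution.
\end{proof}

\noindent{\bf Copies and tokens:}
The algorithm builds families $\T_1,\dots,\T_R\subseteq\Ss$, called \emph{copies}, which start empty. A \emph{token} is a pair $(e,r)$ such that $e\in\U$ is not covered by $\T_r$. It is a token \emph{of} $s$ if $e\in s$. For each set $s$ we keep three quantities:
\begin{itemize}
\item $\nu_s$, the number of its tokens;
\item $\mu_s$, the number of copies that do not contain it;
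\item $\phi_s\ge0$, its savings, initially zero.
\end{itemize}
All tokens of $s$ lie in the $\mu_s$ copies that do not contain $s$. So if $\nu_s>0$, some copy has at least $\nu_s/\mu_s$ of them. In this case the \emph{shortfall} of $s$ in round $i$ is
\[
\sigma_s=\max\{0,\ (1-\delta)c_s-g_i\nu_s/\mu_s\}.
\]

\begin{figure}[h]
\centering
\fbox{\begin{minipage}{5.7in}
{\sc Round}$(i)$:\\
01.\quad For every set $s$, let $\phi_s\leftarrow\phi_s+b_i\nu_s$.\\
02.\quad {\sc While} some set $s$ has $\nu_s>0$ and $\sigma_s\le\delta\phi_s$:\\
03.\qquad\quad Let $\phi_s\leftarrow\phi_s-\sigma_s$.\\
04.\qquad\quad Add $s$ to a copy in which it has the most tokens.

\medskip
{\sc Clean-Up}:\\
05.\quad {\sc While} there is a token $(e,r)$: add a cheapest set containing $e$ to $\T_r$.
\end{minipage}}
\caption{The two kinds of stages.}\label{fig}
\end{figure}

\noindent{\bf Runs:}
The static algorithm executes rounds $1,\dots,L$ and then a clean-up; see Figure~\ref{fig}. We analyze a more general process. A \emph{run} executes rounds $1,\dots,\ell$ for some $\ell\le L$, followed, if $\ell=L$, by any number of clean-ups. Rounds and clean-ups are called \emph{stages}. Between stages, elements may be inserted and deleted arbitrarily. This changes the tokens, but not the copies or the savings.

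For $1\le i\le\ell$, let $Y_i$ be the collection of tokens present at the start of round $i$ or of some later stage. Let $W_i$ be the collection of tokens present at the end of round $i$, and let $W_i(s)$ consist of the tokens of $s$ in $W_i$.

\begin{lemma}\label{lm:cost}
Every run with $\ell\ge1$ satisfies
\[
(1-\delta)\sum_{r=1}^R c(\T_r)\le g_0|Y_1|+\sum_{i=1}^{\ell}d_i|Y_i| .
\]
\end{lemma}
\begin{proof}
In step 01, let each token pay $b_i$ to each of its at most $f$ sets. Let a token also pay $g_i$ if it is covered in round $i$, and $g_L=P$ if it is covered in a clean-up.

A purchase in step 04 covers at least $\nu_s/\mu_s$ tokens. Their payments, together with the amount $\sigma_s$ taken from the savings, come to at least $(1-\delta)c_s$. A purchase in step 05 is paid for by one token. Savings never become negative, so the total payment is at least $(1-\delta)\sum_rc(\T_r)$.

Now take a token of $Y_1$, and let $i$ be the largest index such that it lies in $Y_i$. It pays at most $g_i+f\sum_{j\le i}b_j$, which is at most $g_0+\sum_{j\le i}d_j$ by Claim~\ref{cl:param}(a). Since $Y_1\supseteq Y_2\supseteq\cdots$, summing over the tokens gives the lemma.
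\end{proof}

The next lemma is the core of the paper. It says that the surviving tokens form a feasible dual solution after scaling by about $RV_0$.

\begin{lemma}\label{lm:dual}
In every run, every set $s$ satisfies
\[
\sum_{i=1}^{\ell}d_i|W_i(s)|\le(1+3\delta)RV_0\,c_s .
\]
\end{lemma}
\begin{proof}
Write $c=c_s$, and let $\nu_i,\mu_i,\phi_i$ be the values of $\nu_s,\mu_s,\phi_s$ at the end of round $i$, with $\mu_0=R$ and $\phi_0=0$. Define the \emph{discount} $u_i=\delta+\delta\phi_i/c$. Let $p_i$ be the amount added to $\phi_s$ in step 01 of round $i$. No token is created during a round, so $p_i\ge b_i\nu_i$.

\smallskip\noindent\emph{Step I (deposits force purchases).}
The ratio $\nu_s/\mu_s$ never increases during a round. Indeed, buying another set can only decrease $\nu_s$, and buying $s$ removes a copy that has at least the average number of tokens. Hence the shortfalls that $s$ pays in round $i$ are nondecreasing.

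If $\sigma$ is the last of them, then $\sigma\le\delta(\phi_i+\sigma)$, and so $\sigma\le cu_i/(1-\delta)$. The set is bought $\mu_{i-1}-\mu_i$ times in the round. Since $p_i$ equals the shortfalls paid plus $\phi_i-\phi_{i-1}$, we get
\[
p_i\le(\mu_{i-1}-\mu_i)\frac{cu_i}{1-\delta}+\frac c\delta(u_i-u_{i-1}).
\]
Dividing by $cu_i$ and using $1-1/x\le\ln x$ gives
\begin{equation}\label{eq:dep}
\frac{p_i}{cu_i}\le\frac{\mu_{i-1}-\mu_i}{1-\delta}+\frac1\delta\ln\frac{u_i}{u_{i-1}} .
\end{equation}

\smallskip\noindent\emph{Step II (one round).}
Suppose that $\nu_i>0$. The loop has stopped, so $(1-\delta)c-g_i\nu_i/\mu_i>\delta\phi_i$. Equivalently,
\begin{equation}\label{eq:stop}
g_i\nu_i<c\mu_i(1-u_i).
\end{equation}
In particular $0<u_i<1$. By the Cauchy--Schwarz inequality, $a_i^2/(1-u_i)+(1-a_i)^2/u_i\ge1$. Multiply this by $d_i\nu_i$, and apply Claim~\ref{cl:param}(d) and then \eqref{eq:stop}:
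\[
d_i\nu_i\le(V_{i-1}-V_i)\frac{g_i\nu_i}{1-u_i}+V_i\frac{b_i\nu_i}{u_i}
\le c\,(V_{i-1}-V_i)\mu_i+V_i\frac{p_i}{u_i}.
\]
Define $z_i=p_i/(cu_i)$ if $\nu_i>0$, and $z_i=0$ otherwise. In both cases,
\begin{equation}\label{eq:round}
d_i\nu_i/c\le(V_{i-1}-V_i)\mu_i+V_iz_i .
\end{equation}

\smallskip\noindent\emph{Step III (summing over the rounds).}
For $\ell<i\le L$, put $\nu_i=z_i=0$ and $\mu_i=\mu_\ell$. We claim that for every $j\le L$,
\begin{equation}\label{eq:z}
\sum_{i\le j}z_i\le\frac{R-\mu_j}{1-\delta}+\frac{\ln(1/\delta)}\delta .
\end{equation}
Let $j'\le j$ be the last round with $\nu_{j'}>0$. If there is none, the left side is zero. Otherwise, sum \eqref{eq:dep} over $i\le j'$, and use $u_0=\delta$, $u_{j'}<1$ and $\mu_{j'}\ge\mu_j$. This proves \eqref{eq:z}.

Since $V_i=\sum_{j>i}(V_{j-1}-V_j)$, inequalities \eqref{eq:round} and \eqref{eq:z} yield
\[
\sum_i\frac{d_i\nu_i}c\le\sum_{j=1}^L(V_{j-1}-V_j)\Bigl(\mu_j+\sum_{i<j}z_i\Bigr)
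\le V_0\Bigl(\frac R{1-\delta}+\frac{\ln(1/\delta)}\delta\Bigr).
\]
By the choice of $R$, the last expression is at most $(1+3\delta)RV_0$.
\end{proof}

We will also need to execute many rounds without examining every set in each of them.

\begin{lemma}\label{lm:time}
After a one-time precomputation in $\poly(f,\log N,1/\delta)$ time, the following holds. Given $X$ tokens, and the values $\mu_s,\phi_s$ of the sets that have tokens, any number of consecutive stages can be executed in $O(fX+L+R)$ total time. The number of remaining tokens is known after each stage.
\end{lemma}
\begin{proof}
Sets without tokens do not change. For every other set, we keep its tokens in lists by copy, and keep these lists in buckets by length. Lengths only decrease, one unit at a time. So removing a token takes $O(f)$ time, and the copy needed in step 04 is found in amortized constant time. Every purchase removes a token, so there are at most $X$ purchases.

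Let $B_i=\sum_{j\le i}b_j$. In round $i$ we store $\psi_s=\phi_s-\nu_sB_i$ in place of $\phi_s$. Step 01 then requires no work. The test in step 02 becomes
\[
F(\mu_s,i)\ge\frac{(1-\delta)c_s-\delta\psi_s}{\nu_s},\qquad\text{where }F(\mu,i)=g_i/\mu+\delta B_i .
\]
The function $F$ is increasing in $i$, and the values $\mu_s,\nu_s,\psi_s$ change only when $s$ loses a token. Call the first unfinished round in which $s$ would pass the test its \emph{target}. We keep the sets in buckets by target, and a round processes its own bucket until it is empty. Targets are computed $O(fX)$ times in all. It remains to compute a target in constant time.

By \eqref{eq:g},
\[
F(\mu,i+1)-F(\mu,i)\ge\frac{a_{i+1}d_{i+1}}{2R}+\frac{\delta(1-a_{i+1})d_{i+1}}f\ge\frac{d_{i+1}}{2Rf}.
\]
Also $d_1\ge g_1-g_0\ge g_0(\ln N)/L$, so $g_0\le2Ld_1$. Claim~\ref{cl:param}(a,b) then gives $F(\mu,i)\le3Ld_{i+1}$. Hence consecutive values of $F(\mu,\cdot)$ differ by a factor of at least $1+\gamma$, where $\gamma=1/(6RfL)$.

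The values $F(\mu,i)/P$ lie in $[1/(RN^2),L+1]$. For each $\mu\le R$, and each interval $[(1+\gamma)^j,(1+\gamma)^{j+1})$ that meets this range, we precompute the first $i$ with $F(\mu,i)/P\ge(1+\gamma)^j$. For a threshold in that interval, the first round that reaches it, if any, is $i$ or $i+1$. A target thus costs one logarithm, one table lookup and $O(1)$ comparisons. The table does not depend on $P$.
\end{proof}

\section{Our Algorithm for Worst-Case Update Time}\label{sec:dyn}

We first prove the following statement for fixed $\delta$, $N$ and $P$.

\begin{theorem}\label{th:core}
Suppose that every inserted element lies in a set of cost at most $P$. Then one can deterministically maintain a set cover of cost at most
\[
(1+O(\delta))\cdot\alpha(f,N)\cdot\max\{\LP,\ |\U|P/N\}
\]
in $O(fR\log n/\delta+L)$ worst-case update time.
\end{theorem}

\subsection{Algorithm framework}

Time $t$ is the moment just after the $t$-th update, and the universe is empty at times $t\le0$. Let $H=\lceil\log_2n\rceil$ and $M=\lceil2R/\delta\rceil$.

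\smallskip\noindent{\bf Schedulers and views:}
For each height $h\in\{0,\dots,H\}$, {\sc Scheduler}$(h)$ produces a sequence of \emph{views} $(h,0),(h,1),\dots$. A view is the state of a run: its copies, its savings, its tokens, and the number of rounds executed. View $(h,k)$ \emph{serves} the times $t$ with $\lfloor t/2^h\rfloor=k$. It is based on the universe at its \emph{snapshot time}
\[
\tau(h,k)=(k-1)2^h+1 .
\]
For $h<H$, the \emph{parent} of $(h,k)$ is $(h+1,\lfloor k/2\rfloor)$. The snapshot time of the parent is earlier by $2^h$ or by $2^{h+1}$. Views with $k=0$ have snapshot time at most $0$. They are empty and need no computation.

\smallskip\noindent{\bf Computing a view:}
For $k\ge1$, {\sc Scheduler}$(h)$ computes view $(h,k)$ as follows.
\begin{enumerate}
\item Start from the state of the parent, without modifying the parent. If $h=H$, start from empty copies, zero savings and no executed rounds.
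\item Replace the universe by the universe at time $\tau(h,k)$. That is, drop the tokens of deleted elements, and give each new element a token in every copy that does not cover it.
\item While there are more than $M(2^h-1)$ tokens, execute the next stage. This is the next round if one is left, and a clean-up otherwise.
\end{enumerate}
For $h\ge1$, this work is spread over the $2^{h-1}$ updates that begin with update $\tau(h,k)$. It is therefore complete before the snapshot time $\tau(h,k)+2^{h-1}$ of the first child. View $(0,t)$ has snapshot time $t$, and is computed entirely during update $t$.

\smallskip\noindent{\bf Answering a query:}
At height $0$ the threshold in step 3 is zero. So view $(0,t)$ has no tokens, and each of its $R$ copies covers the current universe. We output the cheapest copy.

\subsection{Bounding the approximation ratio}

Fix a time $t$, and let $\U$ and $\LP$ refer to this time. The views that serve $t$ form a chain from height $H$ down to $(0,t)$, in which each view is the parent of the next. Their stages, taken in this order, form a run in the sense of Section~\ref{sec:static}. Let $\ell$ be its number of rounds. If $\ell=0$ then nothing has been bought, so assume that $\ell\ge1$.

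Define the \emph{lag} $\lambda_i$ of round $i$ to be $t$ minus the snapshot time of the view that executed it.

\begin{observation}\label{ob:lag}
For every $i\le\ell$, we have $R\lambda_i\le\delta|Y_i|$.
\end{observation}
\begin{proof}
If round $i$ was executed at height $h$, then $\lambda_i\le2(2^h-1)$. By step 3, the round started with more than $M(2^h-1)$ tokens, all of which lie in $Y_i$.
\end{proof}

Let $W_i'$ consist of the tokens in $W_i$ whose elements are still present at time $t$. Let $x$ be an optimal fractional cover of $\U$. Every such element $e$ has $\sum_{s\ni e}x_s\ge1$, so Lemma~\ref{lm:dual} gives
\begin{equation}\label{eq:lp}
\sum_id_i|W_i'|\le\sum_sx_s\sum_id_i|W_i(s)|\le(1+3\delta)RV_0\cdot\LP .
\end{equation}

If a token lies in $Y_{i+1}\setminus W_i'$, then its element was inserted or deleted during the last $\lambda_i$ updates. Similarly, the element of a token in $Y_1$ either belongs to $\U$ or was deleted during the last $\lambda_1$ updates. An element has at most $R$ tokens. So Observation~\ref{ob:lag} implies
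\begin{equation}\label{eq:Y}
|Y_{i+1}|\le|W_i'|+\delta|Y_i|\quad(i<\ell),\qquad\qquad(1-\delta)|Y_1|\le R|\U| .
\end{equation}

Put $D=\sum_id_i|Y_i|$. By Claim~\ref{cl:param}(b), \eqref{eq:lp} and \eqref{eq:Y},
\[
D\le d_1|Y_1|+(1+\delta)\bigl((1+3\delta)RV_0\cdot\LP+\delta D\bigr).
\]
Hence $D\le(1+O(\delta))(d_1|Y_1|+RV_0\cdot\LP)$. Substitute this into Lemma~\ref{lm:cost}, and bound $(g_0+d_1)|Y_1|$ by Claim~\ref{cl:param}(c) and \eqref{eq:Y}. We obtain
\[
\frac1R\sum_rc(\T_r)\le(1+O(\delta))\Bigl((\rho+3\delta)\frac{|\U|P}N+V_0\cdot\LP\Bigr).
\]
The cheapest copy costs at most this average. Since $\rho+V_0=\alpha(f,N)\ge1$, the cost bound of Theorem~\ref{th:core} follows.

\subsection{Bounding the update time}

\noindent{\bf Data structures:}
We keep a log of the updates, and mark each element with its insertion and deletion times. This lets a scheduler work with its snapshot while further updates arrive. A view at height $H$ also stores its universe, which it obtains from the previous view at that height and the log.

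Each copy is stored as a linked list of sets, together with its total cost. For each set, the copies that contain it are stored as a linked list, together with their number. A view adds entries only at the fronts of these lists, and shares the tails with its ancestors. In particular, the output can be listed in time linear in its size.

View $(h,k)$ is last used at time $(k+1)2^h-1$, which is before work on $(h,k+2)$ begins. So two \emph{workspaces} per height suffice. A workspace has an array indexed by $\Ss$. A view writes an entry in this array only for the sets that have a token after its step 2. The entry holds the savings of the set and its list of copies. Every other set has the state recorded by the nearest ancestor that has an entry for it, or the initial state if there is no such ancestor.

To find this ancestor, each set keeps a vector of $2(H+1)$ bits, ordered by height, that marks the workspaces holding an entry for it. Each view keeps a mask of the workspaces of its ancestors. A bitwise AND and a least-significant-bit operation then locate the entry in $O(1)$ time. A view begins by erasing the entries and bits of the previous occupant of its workspace.

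\begin{lemma}\label{lm:view}
A view at height $h$ is computed in $O(fM2^h+L)$ time.
\end{lemma}
\begin{proof}
If $h<H$, the parent has at most $M2^{h+1}$ tokens, and at most $2^{h+1}$ elements are new. If $h=H$, there are at most $n\le2^H$ elements in all. The tokens of a new element are found in $O(fR)$ time from the lists of its sets. So steps 1 and 2 take $O(fM2^h)$ time and leave $O(M2^h)$ tokens. Lemma~\ref{lm:time} bounds the time for step 3. Finally, each view at height $h$ writes $O(fM2^h)$ entries, which bounds the time for erasing.
\end{proof}

By Lemma~\ref{lm:view}, it suffices to give {\sc Scheduler}$(h)$ a budget of $O(fM+L/2^h)$ steps per update. The sum over all heights is $O(fMH+L)$. This completes the proof of Theorem~\ref{th:core}.

\subsection{Choosing the parameters: proof of Theorem~\ref{th:main}}\label{sec:param}

Let $\delta$ be a sufficiently small constant multiple of $\epsilon$.

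\smallskip\noindent{\bf Case 1: $C\Delta\le n$.}
Apply Theorem~\ref{th:core} with $P=1$ and $N=C\Delta$. Every set covers at most $\Delta$ elements and costs at least $1/C$, so $|\U|P/N\le\LP$. The update time is $O(f\log n\cdot\delta^{-3}\log(1/\delta))$.

\smallskip\noindent{\bf Case 2: $C\Delta>n$.}
For each element $e$, fix a cheapest set $s_e$ that contains it, and let $\pi_e$ be its cost. We keep the distinct sets $s_e$ of the current elements, with reference counts, in a balanced search tree ordered by cost. This takes $O(f+\log n)$ time per update and gives us $\pi=\max_{e\in\U}\pi_e$. Note that $\pi\le\LP$.

Let $N=n^{1+\delta}$. For each integer power $P$ of $n^\delta$ we keep a separate instance of Theorem~\ref{th:core}, with its own clock and lazily initialized memory. It receives only the updates of elements $e$ with
\[
\delta P/N<\pi_e\le P .
\]
An element belongs to $O(\delta^{-1}\log(1/\delta))$ instances. The update time is therefore
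\[
O\bigl(f\log n\cdot\delta^{-4}\log^2(1/\delta)\bigr)=O(f\log n/\epsilon^5).
\]

If $\U$ is nonempty, let $P$ be the least power of $n^\delta$ with $P\ge\pi$. Then $nP/N=P/n^\delta\le\LP$. We output the cover of instance $P$, together with the sets $s_e$ for which $\pi_e\le\delta P/N$. These sets form a prefix of the tree. They cover all elements outside instance $P$, and their total cost is at most $\delta nP/N\le\delta\cdot\LP$. The number we report is the cost of the cover of instance $P$ plus $\delta nP/N$.

The universe of instance $P$ is a subset of $\U$, so its fractional optimum is at most $\LP$. By Theorem~\ref{th:core}, its cover costs at most $(1+O(\delta))\alpha(f,n^{1+\delta})\cdot\LP$. As a function of $\ln N$, the ratio $\alpha(f,N)$ is concave and is positive at $0$. Hence $\alpha(f,n^{1+\delta})\le(1+\delta)\alpha(f,n)$, and Theorem~\ref{th:main} follows.\qed

\section{Optimality of the Approximation Ratio}\label{sec:hard}

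A dynamic algorithm with polynomial update time gives a static polynomial-time algorithm, so static hardness applies to it. For bounded $f$, the ratio $f$ is optimal under the Unique Games Conjecture \cite{KR}. For completeness we record the corresponding statement for large $f$. It combines the pairwise independent tests of \cite{AM} with random sparsification as in \cite{Tre,AKS}, and we claim no novelty for it. A proof of the conjecture has recently been announced \cite{OAI}.

\begin{proposition}\label{pr:hard}
Assume the Unique Games Conjecture and $\mathsf{NP}\not\subseteq\mathsf{BPP}$. For every $\epsilon>0$ there is a $k_0$ such that, for all $f,\Delta\ge k_0$, unit-cost set cover has no polynomial-time $(1-\epsilon)\alpha(f,\Delta)$-approximation.
\end{proposition}

We use two tools.
\begin{itemize}
\item The conjecture in its biregular form \cite{Kho,KR}. For all $\zeta,\gamma>0$ there is a $K$ for which the following is NP-hard. We are given a biregular bipartite graph on $(A,B)$ with a permutation $\pi_{uv}$ of $[K]$ on each edge. A labeling $\chi$ satisfies the edge $uv$ if $\pi_{uv}(\chi(v))=\chi(u)$. We must decide whether some labeling satisfies a $1-\zeta$ fraction of the edges, or none satisfies more than a $\gamma$ fraction.
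\item Mossel's theorem \cite{Mos}, as stated in \cite[Section 2]{AM}. Let $\mathcal D$ be a pairwise independent distribution on a finite set $\Omega^k$, with uniform marginals and full support. For every $\xi>0$ there are $\theta,d>0$ such that the following holds for all $K$. If $G:\Omega^K\to[0,1]$ has all its degree-$d$ influences below $\theta$, then $\mathbb E\prod_{j\le k}G(x^j)\ge(\mathbb EG)^k-\xi$. Here the $K$ columns $(x^1_i,\dots,x^k_i)$ are drawn independently from $\mathcal D$.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{pr:hard}]
It suffices to prove the bound with $1-O(\epsilon)$, for small $\epsilon$. Let $Q$ be the largest prime with $Q+1\le\min\{f,(\ln\Delta)/\epsilon\}$. Put $k=Q+1$ and $\beta=\Delta^{-(1-\epsilon)/k}$, so that $1-\beta\ge\epsilon/4$.

The function $w(x)=x(1-\Delta^{-1/x})$ is increasing, concave and at most $\ln\Delta$. It satisfies $w((\ln\Delta)/\epsilon)\ge(1-\epsilon)\ln\Delta$ and $\alpha(f,\Delta)\le1+w(f)$. For large $k_0$, these facts and the prime number theorem give $Q(1-\beta)\ge(1-O(\epsilon))\alpha(f,\Delta)$.

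\smallskip\noindent\emph{The test.}
Let $\mathcal D$ be uniform on $\mathbb F_Q^k$ with probability $\zeta$. Otherwise let it be $(y,x,x+y,\dots,x+(Q-1)y)$ for uniform $x,y\in\mathbb F_Q$; such a vector always has a zero entry. This distribution meets the hypotheses of Mossel's theorem.

Given a unique game, let $Z=B\times\mathbb F_Q^K$. To draw a random tuple, choose $u\in A$, independent neighbors $v_1,\dots,v_k$ of $u$, and $x^1,\dots,x^k$ with columns from $\mathcal D$. The tuple consists of the points $(v_j,x^j\circ\pi_{uv_j})\in Z$.

If $\chi$ satisfies a $1-\zeta$ fraction of the edges, then $\{(v,x):x_{\chi(v)}=0\}$ has size $|Z|/Q$, and it misses a random tuple with probability at most $(k+1)\zeta$.

Suppose instead that no labeling satisfies more than a $\gamma$ fraction, and let $I\subseteq Z$ have density at least $\beta$. Put $G_u(x)=\mathbb E_{v\sim u}\mathbf 1_I(v,x\circ\pi_{uv})$. Call $u$ \emph{bad} if some coordinate $i$ has degree-$d$ influence at least $\theta$ on $G_u$. In that case, by convexity, $\pi_{uv}^{-1}(i)$ has degree-$d$ influence at least $\theta/2$ on $\mathbf 1_I(v,\cdot)$ for at least a $\theta/2$ fraction of the neighbors $v$. Each $v$ has at most $2d/\theta$ such coordinates. Labeling $u$ by $i$, and $v$ by a random such coordinate, shows that at most a $4d\gamma/\theta^2$ fraction of $A$ is bad.

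Take $\xi=\beta^k/4$ and $\gamma\le\beta^k\theta^2/(16d)$. Mossel's theorem and Jensen's inequality now show that a random tuple lies inside $I$ with probability at least $\beta^k/2$.

\smallskip\noindent\emph{The set system.}
Draw $T=\lceil4|Z|/\beta^k\rceil$ independent tuples. They are the elements, and each point of $Z$ defines the set of tuples that contain it. The frequency is at most $k\le f$. For large $k_0$, at most $kT/\Delta\le5k\Delta^{-\epsilon}|Z|\le\epsilon^2|Z|$ sets have more than $\Delta$ elements. Delete all elements of these sets. This lowers the optimum by at most $\epsilon^2|Z|$.

Choose the constant $\zeta$ so that $(k+1)\zeta T\le\epsilon|Z|/(10Q)$. In the first case above, Markov's inequality shows that the optimum is at most $(1+\epsilon)|Z|/Q$ with probability at least $9/10$.

In the second case, a fixed $I$ of density at least $\beta$ contains no sampled tuple with probability at most $e^{-2|Z|}$. By a union bound, with high probability every such $I$ contains one. The optimum after the deletions is then at least $(1-\beta-\epsilon^2)|Z|$. The gap between the two cases is $(1-O(\epsilon))Q(1-\beta)$, as required.
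\end{proof}

\end{document}
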